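\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\mathrm{vol}}
\renewcommand{\qedsymbol}{q.e.d.}

\begin{document}

\title[Intersection bodies and the distance to the ball]
{Intersection bodies of convex bodies and the distance to the Euclidean ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim, Yaskin and Zvavitch asked whether the intersection body $IK$ is always
closer to the Euclidean ball than $K$, and gave non-convex counterexamples.
We answer the question for convex bodies. In every dimension $n\ge3$ the
operator $I$ can multiply the logarithm of the Banach-Mazur distance to the
ball by any factor smaller than $n-1$, which is the largest possible effect.
In contrast, $I^2$ is a strict contraction towards the ball in a neighborhood
of size $c/n$, and for star bodies this size is optimal.
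\end{abstract}

\maketitle

\section{Introduction}

The intersection body $IK$ of an origin-symmetric star body $K$ in $\R^n$,
introduced by Lutwak \cite{L}, is the star body with radial function
$$\rho_{IK}(u)=\vol_{n-1}(K\cap u^\perp),\qquad u\in S^{n-1}.$$
Let $d(K)$ be the Banach-Mazur distance from $K$ to the Euclidean ball, that
is, the least $d$ such that $\mathcal E\subset K\subset d\mathcal E$ for some
centered ellipsoid $\mathcal E$. Kim, Yaskin and Zvavitch \cite{KYZ} raised the
following question. Is it always true that
\begin{equation}\label{eqn:question}
d(IK)\le d(K)?
\end{equation}

They showed that \eqref{eqn:question} fails for $p$-convex bodies, $p<1$, in
high dimensions. Their examples say nothing about the convex case, because the
large value of $d(IK)$ comes from the non-convexity of $IK$, whereas $IK$ is
convex for convex $K$ by Busemann's theorem.

For convex bodies several results point towards \eqref{eqn:question}. It is an
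equality when $n=2$. By Hensley's theorem (see \cite{H}, \cite{B}), every
origin-symmetric convex body in every dimension satisfies
\begin{equation}\label{eqn:hensley}
d(IK)\le\sqrt6,
\end{equation}
so \eqref{eqn:question} holds whenever $d(K)\ge\sqrt6$. At the other end, Fish,
Nazarov, Ryabogin and Zvavitch \cite{FNRZ} proved that $d(I^jK)\to1$ if $n\ge3$
and $K$ is close enough to the ball. Finally, Milman, Shabelman and Yehudayoff
\cite{MSY} proved that for $n\ge3$ only centered ellipsoids satisfy $I^2K=cK$.

Since $I(TK)=|\det T|\,(T^*)^{-1}IK$ for $T\in GL_n$, and $I$ preserves
inclusions, we always have
\begin{equation}\label{eqn:trivial}
d(IK)\le d(K)^{n-1}.
\end{equation}
Our first result says that convexity does not improve this exponent at all. Let
$\omega_n(\delta)$ be the supremum of $\log d(IK)$ over the origin-symmetric
convex bodies $K\subset\R^n$ with $\log d(K)\le\delta$. Let $H$ be the smallest
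constant that can replace $\sqrt6$ in \eqref{eqn:hensley} in all dimensions.
The letters $c,C$ denote positive absolute constants, which may change from
line to line.

\begin{Thm}\label{Thm:main1}
Let $n\ge3$.

{\rm (i)} For every $0<\lambda<n-1$ there are infinitely smooth
origin-symmetric convex bodies $K\subset\R^n$, arbitrarily close to the ball,
such that
$$d(IK)>d(K)^\lambda.$$

{\rm (ii)} For every $\delta>0$,
$$c\min\{n\delta,1\}\le\omega_n(\delta)\le\min\{n\delta,1\}.$$

{\rm (iii)} If $n\delta_n\to\infty$ as $n\to\infty$, then
$\omega_n(\delta_n)\to\log H$. Moreover, $H\ge\sqrt\pi$.
\end{Thm}

Taking $\lambda=1$ we see that the answer to \eqref{eqn:question} for convex
bodies is negative in all dimensions $n\ge3$. Part (iii) shows that the worst
case in Hensley's theorem is approached by bodies whose distance to the ball
tends to $1$.

It is then natural to ask how many applications of $I$ are needed to get closer
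to the ball. Near the ball the answer is two, in every dimension.

\begin{Thm}\label{Thm:main2}
There are absolute constants $c>0$ and $\gamma\in(0,1)$ such that every
origin-symmetric star body $K\subset\R^n$, $n\ge3$, with $d(K)\le1+c/n$
satisfies
$$d(I^2K)\le d(K)^\gamma.$$

On the other hand, for every $\lambda>0$ there is a constant $C_\lambda$ such
that, for all large $n$, some origin-symmetric star body $K\subset\R^n$
satisfies $d(K)\le1+C_\lambda/n$ and $d(I^2K)>d(K)^\lambda$.
\end{Thm}

Together with \eqref{eqn:trivial}, the positive part gives the theorem of
\cite{FNRZ} with an explicit neighborhood and with monotone convergence along
the even iterates. As in \cite{FNRZ}, we linearize the operator and absorb the
harmonics of degree two into an ellipsoid. The new points are an estimate for
the square of the Radon transform in the uniform norm (Lemma \ref{Lem:sup}) and
estimates on great subspheres that control the nonlinear terms
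(Lemma \ref{Lem:trace}).

A different smoothing property of $I^2$, for convex bodies of revolution in
high dimensions, was found by Alfonseca and Kim \cite{AK}. We do not determine
the exact value of $H$, and we do not decide whether $d(I^2K)\le d(K)$ for
convex bodies with $1+c/n<d(K)<\sqrt6$.

\section{The operator $R^2$}

All star bodies below are origin-symmetric and have positive continuous radial
functions. We write $\|x\|_K=\rho_K(x)^{-1}$ for the Minkowski functional and
$\kappa_k$ for the volume of the Euclidean unit ball in $\R^k$. Throughout,
$$m=n-1.$$

Our lower bounds for the distance come from the following well-known
observation, which is the easy half of Ader's characterization of distance
ellipsoids \cite{A}.

\begin{Lem}\label{Lem:ader}
If $\sum_i u_i\otimes u_i=\sum_j w_j\otimes w_j$, then for every star body $K$
$$\sum_i\|u_i\|_K^2\le d(K)^2\sum_j\|w_j\|_K^2.$$
\end{Lem}

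\begin{proof}
There is a quadratic form $Q$ with $\|x\|_K^2\le Q(x)\le d(K)^2\|x\|_K^2$, and
$\sum_i Q(u_i)=\sum_j Q(w_j)$.
\end{proof}

Note that the hypothesis is symmetric in the two families, and that it holds
for the pairs $u_1,u_2$ and $(u_1\pm u_2)/\sqrt2$.

For $u\in S^{n-1}$ let $S_u=S^{n-1}\cap u^\perp$. Integrals over spheres are
taken with respect to the uniform probability measure. We denote by
$\|\cdot\|_2$ and $\|\cdot\|_{2,u}$ the norms in $L_2(S^{n-1})$ and $L_2(S_u)$.
The {\it spherical Radon transform} is $Rf(u)=\int_{S_u}f$. In polar
coordinates,
\begin{equation}\label{eqn:polar}
\rho_{IK}=\kappa_m R(\rho_K^m).
\end{equation}
On $S^{k-1}$, $k\ge3$, the transform $R$ preserves constants, annihilates odd
functions, and multiplies the spherical harmonics of degree $2j$ by
\begin{equation}\label{eqn:mult}
(-1)^j\frac{1\cdot3\cdots(2j-1)}{(k-1)(k+1)\cdots(k+2j-3)};
\end{equation}
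see \cite{Gr}. Busemann's intersection inequality (see \cite[Chapter 9]{Ga})
states that for every even continuous $F\ge0$ on $S^{k-1}$,
\begin{equation}\label{eqn:busemann}
\int_{S^{k-1}}(RF)^k\le\Big(\int_{S^{k-1}}F^{k/(k-1)}\Big)^{k-1}.
\end{equation}

Fix $u\in S^{n-1}$ and write points of $S^{n-1}$ as
$\theta=tu+\sqrt{1-t^2}\,\eta$ with $\eta\in S_u$. Under the uniform measure,
$t$ and $\eta$ are independent, and $t$ has density
$$p_n(t)=\frac{\Gamma(n/2)}{\sqrt\pi\,\Gamma((n-1)/2)}(1-t^2)^{(n-3)/2}.$$
For $f\in C(S^{n-1})$ put
$$\bar f(\eta)=\int_{-1}^1f\big(tu+\sqrt{1-t^2}\,\eta\big)\,p_m(t)\,dt .$$
If $v\in S_u$, then $S_v$ is the unit sphere of an $m$-dimensional space
containing $u$. Hence
\begin{equation}\label{eqn:restrict}
Rf=R_u\bar f\quad\mbox{on }S_u,
\end{equation}
where $R_u$ is the Radon transform of the sphere $S_u$. Also, for every
$Y\in C(S_u)$,
\begin{equation}\label{eqn:dual}
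\int_{S_u}\bar f\,Y=\int_{S^{n-1}}f(\theta)\,Y(\eta)\,k_n(t)\,d\theta,
\end{equation}
where
$$k_n(t)=\frac{p_m(t)}{p_n(t)}=\frac{c_n}{\sqrt{1-t^2}},\qquad
c_n=\frac{\Gamma((n-1)/2)^2}{\Gamma(n/2)\,\Gamma((n-2)/2)}\le1 .$$
Since $R_u$ preserves integrals, the choice $Y=1$ gives
\begin{equation}\label{eqn:kernel}
R^2f(u)=\int_{S^{n-1}}f(\theta)\,k_n(\langle u,\theta\rangle)\,d\theta .
\end{equation}

We identify quadratic forms with their restrictions to the sphere. In
particular, constants are quadratic forms.

\begin{Lem}\label{Lem:sup}
There is an absolute constant $\gamma_0<1$ with the following property. For
every $n\ge3$ and $\varphi\in C(S^{n-1})$ there is a quadratic form $q_1$ such
that
$$|R^2\varphi-q_1|\le\frac{\gamma_0}{2m^2}\,(\max\varphi-\min\varphi)
\quad\mbox{on }S^{n-1}.$$
\end{Lem}

\begin{proof}
After subtracting a constant from $\varphi$ we may assume that
$\|\varphi\|_\infty=(\max\varphi-\min\varphi)/2$. Let $\ell$ be the tangent line
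to the convex function $z\mapsto c_n(1-z)^{-1/2}$ at $z=1/n$. Then
$$q_1(u)=\int_{S^{n-1}}\varphi(\theta)\,\ell(\langle u,\theta\rangle^2)\,d\theta$$
is a quadratic form. We have $k_n(t)\ge\ell(t^2)$, and the mean of $t^2$ is
$1/n$. Therefore \eqref{eqn:kernel} gives
$$|R^2\varphi-q_1|\le(1-a_n)\|\varphi\|_\infty,\qquad
a_n=\ell(1/n)=c_n\sqrt{n/(n-1)}<1 .$$
It remains to show that $\sup_{n\ge3}m^2(1-a_n)<1$.

For $n=3$ we have $a_3=\sqrt6/\pi>3/4$, so $m^2(1-a_3)<1$. Now let $m\ge3$.
From $c_{n+2}/c_n=m^2/(m^2-1)$ we get
$$\frac{a_{n+2}^2}{a_n^2}=\frac{m^5(m+3)}{(m^2-1)^2(m+1)(m+2)}=1+x_m,$$
where
$$x_m=\frac{6m^3+3m^2-3m-2}{(m^2-1)^2(m+1)(m+2)}.$$
Since $a_n\to1$, it follows that
\begin{equation}\label{eqn:series}
1-a_n<-\log a_n\le\frac12\sum_{j=0}^\infty x_{m+2j}.
\end{equation}
After clearing denominators, the inequality $x_m/2\le m^{-2}-(m+2)^{-2}$ becomes
$$m^3(2m^4+5m^3-9m^2-46m-52)+8m^2+40m+16\ge0 .$$
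This holds for $m\ge3$, because then $2m^4+5m^3\ge33m^2$ and
$9m^2+46m+52\le31m^2$. Summing, we obtain $m^2(1-a_n)<1$ for every $n$.
Finally, $x_m\sim6m^{-3}$, so \eqref{eqn:series} also gives
$\limsup m^2(1-a_n)\le3/4$.
\end{proof}

The exponential estimate in the next lemma is a version, on a great subsphere,
of the concentration of the Radon transform found by Klartag and Regev
\cite{KR}. We derive it from \eqref{eqn:busemann}.

\begin{Lem}\label{Lem:trace}
Let $n\ge3$, and let $\varphi\in C(S^{n-1})$ be even, with mean zero and
$|\varphi|\le1$. Let $\varphi_2$ be its harmonic component of degree two, and put
$$q=R\varphi_2=-\varphi_2/m,\qquad W=n(|R\varphi|+|q|).$$
Then $|q|\le2$, and for every $u\in S^{n-1}$
$$\|R\varphi-q\|_{2,u}\le\frac C{n^2},\qquad \int_{S_u}e^{cW}\le C .$$
\end{Lem}

\begin{proof}
Write $q(\theta)=\langle B\theta,\theta\rangle$ with $B$ symmetric and of trace
zero. Then
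$$\frac{2\|B\|_{HS}^2}{n(n+2)}=\|q\|_2^2\le\frac1{m^2},$$
so $\|B\|_{HS}^2\le2$ and $|q|\le2$. For $n=3$ there is nothing more to prove,
so we assume that $n\ge4$.

First we prove the $L_2$-estimate. Since
$(1-t^2)^{-1}p_n(t)=\frac{n-2}{n-3}\,p_{n-2}(t)$, we have
\begin{equation}\label{eqn:moments}
\|t^{2j}k_n(t)\|_2^2\le2\int_{-1}^1t^{4j}p_{n-2}(t)\,dt\le Cn^{-2j},
\qquad j=0,1,2 .
\end{equation}
The function $h=\varphi-\varphi_2$ is orthogonal to all quadratic forms, and
$\|h\|_2\le1$. By \eqref{eqn:dual} and \eqref{eqn:moments},
$\|\bar h\|_{2,u}\le C$.

If $Y$ is a harmonic of degree two on $S_u$, then $(1-t^2)Y(\eta)$ is a
quadratic form in $\theta$. So in \eqref{eqn:dual}, with $f=h$, we may replace
$k_n(t)$ by $k_n(t)-c_n(1-t^2)$. If $Y=1$, we may replace it by
$k_n(t)-c_n(1+t^2/2)$. Now
$$0\le k_n(t)-c_n(1-t^2)\le\tfrac32t^2k_n(t),\qquad
0\le k_n(t)-c_n(1+t^2/2)\le t^4k_n(t),$$
where the last inequality follows from $(1-t^2)(1+t^2/2)^2\ge1-t^4$. By
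\eqref{eqn:moments}, the components of $\bar h$ of degrees zero and two have
norms at most $C/n^2$ and $C/n$, respectively. By \eqref{eqn:mult}, $R_u$
multiplies the component of degree two by $-1/(m-1)$, and the higher components
by numbers of modulus at most $3/(m^2-1)$. Since $R\varphi-q=R_u\bar h$ on
$S_u$ by \eqref{eqn:restrict}, the first estimate follows.

Now consider $R\varphi$. Since $\varphi$ has mean zero and
$0\le k_n(t)-c_n\le t^2k_n(t)$,
$$\Big|\int_{S_u}\bar\varphi\Big|\le\int_{-1}^1t^2p_m(t)\,dt=\frac1m .$$
Apply \eqref{eqn:busemann} on $S_u$ to $F=1\pm\bar\varphi$, which takes values
in $[0,2]$. We get
$$\int_{S_u}(1\pm R\varphi)^m\le2\Big(\int_{S_u}F\Big)^{m-1}\le2e .$$
As $2^x\le1+x$ on $[0,1]$, this gives $\int_{S_u}2^{m|R\varphi|}\le4e$.

Finally, let $\beta_1,\dots,\beta_m$ be the eigenvalues of the restriction of
the form $q$ to $u^\perp$. Then $\sum\beta_i^2\le2$ and
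$|\sum\beta_i|=|q(u)|\le2$. Let $G$ be a standard Gaussian vector in $u^\perp$.
Applying Jensen's inequality to $|G|^2$, which has mean $m$ and is independent
of $G/|G|$, we get
$$\int_{S_u}e^{\pm mq/8}\le\mathbb E\,e^{\pm\langle BG,G\rangle/8}
=\prod_{i=1}^m(1\mp\beta_i/4)^{-1/2}\le C .$$
In the last step we used $-\log(1-x)\le x+x^2$ for $|x|\le1/2$. The estimate for
$W$ now follows from the Cauchy-Schwarz inequality.
\end{proof}

\section{Proof of Theorem \ref{Thm:main1}}

In this section $(r,\alpha)$ are the polar coordinates of the projection of a
point onto the plane spanned by $e_1,e_2$, and $w_\pm=(e_1\pm e_2)/\sqrt2$.
Wherever $r\ne0$, we have $\cos4\alpha=1$ on $e_1^\perp$ and $e_2^\perp$, and
$\cos4\alpha=-1$ on $w_\pm^\perp$.

\medskip
First let us prove (i). Let $\chi:[0,1]\to[0,1]$ be an infinitely smooth
function vanishing near zero, and define $K$ by
$$\rho_K=\exp\big(\varepsilon\chi(r)\cos4\alpha\big)\quad\mbox{on }S^{n-1}.$$
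This function is even and infinitely smooth, and it tends to $1$ in $C^2$ as
$\varepsilon\to0$. So $K$ is convex for small $\varepsilon>0$. Clearly
$\log d(K)\le2\varepsilon$.

On each of the four spheres $S_{e_1},S_{e_2},S_{w_\pm}$ the function $r$ is the
modulus of a coordinate. By \eqref{eqn:polar} and Lemma \ref{Lem:ader},
$$\log d(IK)\ge
\log\frac{\int_{-1}^1e^{m\varepsilon\chi(|t|)}p_m(t)\,dt}
{\int_{-1}^1e^{-m\varepsilon\chi(|t|)}p_m(t)\,dt}
=2\varepsilon m\int_{-1}^1\chi(|t|)p_m(t)\,dt+o(\varepsilon).$$
Since $\lambda<m$, we can choose $\chi$ so that the last integral exceeds
$\lambda/m$. Then $\log d(IK)>2\varepsilon\lambda\ge\lambda\log d(K)$ for all
small $\varepsilon$.

\medskip
The upper bound in (ii) follows from \eqref{eqn:hensley} and
\eqref{eqn:trivial}. For the lower bound, fix a non-zero smooth function $\chi$
supported in $[1/4,1/2]$ with $0\le\chi\le1$. There is an absolute constant
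$s_0\in(0,1/4]$ such that the function
$$V_s(x)=r^2+s\chi(r)\cos4\alpha$$
is convex on $\R^2$ for $0\le s\le s_0$. Put $N=n-2$ and consider the convex body
$$K=\{(x,y)\in\R^2\times\R^N:\ |y|^2+V_s(x)/N\le1\}.$$
It lies between the two ellipsoids $\{|y|^2+|x|^2/N\le1\pm s/N\}$, so
$$\log d(K)\le2s/N\le6s/n .$$
Its sections by $e_1^\perp,e_2^\perp$ have volume $2\kappa_NF(s)$, and its
sections by $w_\pm^\perp$ have volume $2\kappa_NF(-s)$, where
$$F(s)=\int_0^\infty\Big(1-\frac{r^2+s\chi(r)}N\Big)_+^{N/2}dr .$$
For $|z|\le1/2$ and every integer $N\ge1$ we have $(1-z/N)^{N/2-1}\ge1/2$.
Hence $-F'\ge\frac14\int\chi$ on $[-s_0,s_0]$. Also
$F(s)\le F(0)\le\sqrt{\pi/2}$ for $s\ge0$. By Lemma \ref{Lem:ader},
$$d(IK)\ge F(-s)/F(s)\ge1+cs .$$
Taking $s=\min\{n\delta/6,s_0\}$ we obtain (ii).

\medskip
Now let us prove (iii). By definition $\omega_n(\delta_n)\le\log H$. So it is
enough to show that
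\begin{equation}\label{eqn:liminf}
\liminf_{n\to\infty}\omega_n(\delta_n)\ge\log d(IL)
\end{equation}
for every $k\ge2$ and every origin-symmetric convex body $L\subset\R^k$.

Fix $M>0$ and consider the even convex function
$$V(x)=\max\{|x|^2/M,\ M(\|x\|_L-1)\},\qquad x\in\R^k .$$
There is a number $A$, depending on $L$ and $M$, such that
$0\le V(x)-|x|^2/M\le A$. Put $N=n-k$ and
$$K_n=\{(x,y)\in\R^k\times\R^N:\ |y|^2+2V(x)/N\le1\}.$$
Comparing $K_n$ with the ellipsoid obtained by replacing $V$ with $|x|^2/M$, we
get $d(K_n)\le(1-2A/N)^{-1/2}$ for $N>2A$. Since $n\delta_n\to\infty$, we have
$\log d(K_n)\le\delta_n$ for large $n$.

For a unit vector $u\in\R^k$,
$$\frac{\rho_{IK_n}(u)}{\kappa_N}
=\int_{\R^k\cap u^\perp}\Big(1-\frac{2V(x)}N\Big)_+^{N/2}dx
\ \longrightarrow\ \int_{\R^k\cap u^\perp}e^{-V(x)}dx .$$
The convergence is uniform in $u$, because the integrands converge uniformly on
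compact sets and do not exceed $e^{-|x|^2/M}$. If $D$ is the circumradius of
$L$, then
$$e^{-D^2/M}\mathbf 1_L\le e^{-V}\le
\int_0^\infty\mathbf 1_{(1+t/M)L}\,e^{-t}dt .$$
Therefore the ratio of the limit above to $\rho_{IL}(u)$ lies between
$e^{-D^2/M}$ and $\int_0^\infty(1+t/M)^{k-1}e^{-t}dt$. Both numbers tend to $1$
as $M\to\infty$. Sections of ellipsoids are ellipsoids, so
$d(IK_n)\ge d(IK_n\cap\R^k)$. Letting first $n\to\infty$ and then $M\to\infty$,
we get \eqref{eqn:liminf}.

Finally, let $L$ be the unit ball of $\ell_1^k$. By Fourier inversion, as in
Meyer and Pajor \cite{MP},
$$(k-1)!\,\rho_{IL}(u)=\int_{u^\perp}e^{-\|x\|_1}dx
=\frac{2^k}\pi\int_0^\infty\prod_{i=1}^k\frac1{1+t^2u_i^2}\,dt .$$
Apply Lemma \ref{Lem:ader} to the $2^k$ vectors $2^{-k/2}(\pm1,\dots,\pm1)$ and
to the coordinate vectors. This gives
$$d(IL)\ge\frac{\int_0^\infty(1+t^2)^{-1}dt}{\int_0^\infty(1+t^2/k)^{-k}dt}
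\ \longrightarrow\ \frac{\pi/2}{\sqrt\pi/2}=\sqrt\pi$$
as $k\to\infty$. Hence $H\ge\sqrt\pi$. \qed

\section{Proof of Theorem \ref{Thm:main2}}

We start with the positive part. In its proof all implied constants are
absolute.

Let $\delta=\log d(K)\le c/n$. We may assume that $\delta>0$. After a linear
transformation, $\max\rho_K=e^\delta\min\rho_K$ and $\rho_K^m$ has mean $1$.
Write
$$\rho_K^m=1+s\varphi,\qquad s=\max\rho_K^m-\min\rho_K^m\le e^{m\delta}-1 .$$
Then $\varphi$ is even, has mean zero, and $\max\varphi-\min\varphi=1$. In
particular $|\varphi|\le1$. By the choice of $c$ we may assume that $s$ is
smaller than any given absolute constant.

Let $q$ and $W$ be as in Lemma \ref{Lem:trace}, and put
$$g=1+sR\varphi,\qquad g_0=(1-2sq)^{-1/2}.$$
By \eqref{eqn:polar}, the radial function of $I^2K$ is a constant multiple of
$R(g^m)$. Since $g_0$ is the radial function of an ellipsoid,
$R(g_0^m)=Q_0^{-1/2}$ for a positive definite quadratic form $Q_0$.

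Let us compare these two functions. We have
$$g-g_0=s(R\varphi-q)+O(s^2W^2/n^2).$$
By Lemma \ref{Lem:trace}, for every $u\in S^{n-1}$,
\begin{equation}\label{eqn:diff}
\|g-g_0\|_{2,u}\le\frac{Cs}{n^2},\qquad
R(g-g_0)=sR(R\varphi-q)+O\Big(\frac{s^2}{n^2}\Big).
\end{equation}
Both $|\log g|$ and $|\log g_0|$ are at most $CsW/n$. So, by the mean value
theorem,
$$|g^m-g_0^m-m(g-g_0)|\le m|g-g_0|\,Z,\qquad |g_0^m-1|\le Z,$$
where $Z=CsWe^{CsW}$. For small $s$ the exponential estimate in
Lemma \ref{Lem:trace} gives $\|Z\|_{2,u}\le Cs$. Integrating over $S_u$ and
using the Cauchy-Schwarz inequality together with \eqref{eqn:diff}, we get
$Q_0=1+O(s)$ and
\begin{equation}\label{eqn:expansion}
R(g^m)=Q_0^{-1/2}+ms\,R(R\varphi-q)+O(s^2/n).
\end{equation}

The function $Rq$ is a quadratic form. Hence, by Lemma \ref{Lem:sup},
$$R(R\varphi-q)=q_2+\psi,\qquad|\psi|\le\frac{\gamma_0}{2m^2},$$
for some quadratic form $q_2$. The left-hand side is $O(n^{-2})$ by
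Lemma \ref{Lem:trace}, so $q_2=O(n^{-2})$ as well. Thus the second term on the
right in \eqref{eqn:expansion} is $O(s/n)$, and
$$R(g^m)^{-2}=Q_0-2ms(q_2+\psi)+O(s^2/n).$$
The quadratic form $Q=Q_0-2msq_2=1+O(s)$ is positive definite, and
$$\Big|\log\frac{R(g^m)}{Q^{-1/2}}\Big|\le ms|\psi|+\frac{Cs^2}n
\le\frac{\gamma_0s}{2m}+\frac{Cs^2}n .$$
Since $Q^{-1/2}$ is the radial function of an ellipsoid and
$s\le m\delta+(m\delta)^2$, we conclude that
$$\log d(I^2K)\le\gamma_0\delta+Cn\delta^2 .$$
If $c$ is small enough, this proves the positive part with
$\gamma=(1+\gamma_0)/2$.

\medskip
Now let us prove the negative part. Fix $b\in(0,1)$. From now on constants may
depend on $b$. Let $\mathcal E$ be the ellipsoid with semi-axes
$1,\dots,1,\sqrt{1-b}$ along $e_1,\dots,e_n$, and define $K$ by
$$\rho_K^m=1-b+\frac b{\sqrt{1-b}}\,\rho_{\mathcal E}^m .$$
Since $0<\rho_{\mathcal E}\le1$, we have $1-b\le\rho_K^m\le(1-b)^{-1/2}$, and so
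\begin{equation}\label{eqn:small}
m\log d(K)\le\frac32\log\frac1{1-b}.
\end{equation}
Also $R(\rho_{\mathcal E}^m)(v)=\sqrt{1-b}\,(1-bv_n^2)^{-1/2}$. Therefore
$R(\rho_K^m)(v)=G(v_n^2)$, where
$$G(z)=1-b+b(1-bz)^{-1/2}.$$
Put $G_0(z)=(1-b^2z)^{-1/2}$. On $[0,1]$ both $G$ and $G_0$ are at most
$(1-bz)^{-1/2}$, and
$$G(z)-G_0(z)=\tau z^2+O(z^3),\qquad\tau=\tfrac38b^3(1-b).$$

Let $u\in S^{n-1}$ and $y=1-u_n^2$. Up to a constant factor, $\rho_{I^2K}(u)$
equals
$$P_m(y)=\int_{-1}^1G(yt^2)^mp_m(t)\,dt .$$
The same integral with $G_0$ in place of $G$ equals $(1-b^2y)^{-1/2}$, by the
polar formula for the volume of an ellipsoid in $\R^m$. Substituting
$t=\zeta/\sqrt m$ in the difference of the two integrals, we get, as
$m\to\infty$,
\begin{eqnarray*}
m\big(P_m(y)-(1-b^2y)^{-1/2}\big)&\longrightarrow&
\frac{\tau y^2}{\sqrt{2\pi}}\int_{\R}\zeta^4e^{-(1-b^2y)\zeta^2/2}d\zeta\\
&=&3\tau y^2(1-b^2y)^{-5/2}.
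\end{eqnarray*}
Dominated convergence applies, since for $m\ge6$ the integrand in $\zeta$ is
bounded in modulus by
$$C\zeta^4\Big(\frac{1-\zeta^2/m}{1-b\zeta^2/m}\Big)^{(m-3)/2}
\le C\zeta^4e^{-(1-b)\zeta^2/4},\qquad|\zeta|\le\sqrt m .$$

Write $x=(x',x_n)$ and $Q(x)=(1-b^2)|x'|^2+x_n^2$. We have shown that for fixed
$|x'|$ and $x_n$, up to a factor independent of $x$,
$$\|x\|_{I^2K}^2=Q(x)\Big(1-\frac{6\tau}m\,\frac{|x'|^4}{Q(x)^2}
+o\Big(\frac1m\Big)\Big).$$
Take $u_1=e_n$ and $u_2=e_1/\sqrt{1-b^2}$, and put $A=6\tau/(1-b^2)^2$. The sum
of the right-hand side over $u_1,u_2$ is $2-A/m+o(1/m)$, while its sum over
$(u_1\pm u_2)/\sqrt2$ is $2-A/(2m)+o(1/m)$. By Lemma \ref{Lem:ader},
$$\liminf_{n\to\infty}\,m\log d(I^2K)\ge\frac A8
=\frac{9b^3}{32(1+b)^2(1-b)} .$$
For $b$ close enough to $1$, this number exceeds $\lambda$ times the right-hand
side of \eqref{eqn:small}. With this $b$ we have $d(K)\le1+C_\lambda/n$ and
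$d(I^2K)>d(K)^\lambda$ for all large $n$. \qed

\end{document}
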